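\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\calm}{\mathcal M}
\newcommand{\calc}{\mathcal C}
\newcommand{\calo}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Nonexistence for the Einstein--Hamilton--Jacobi equation]
{Groupoid descent and nonexistence\\ for the Einstein--Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{83C05 (Primary); 70H20, 58H05, 83C45 (Secondary)}
\keywords{Einstein equations, constraints, Hamilton--Jacobi equation, sandwich conjecture, groupoid, caustics}

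\begin{abstract}
A solution of the Einstein--Hamilton--Jacobi equation would make the Lie algebroid of hypersurface deformations descend to the space of riemannian metrics on a closed manifold $\Sigma$. Such solutions are commonly assumed in semiclassical quantum gravity. We prove that, if $\dim\Sigma\geq3$, there is no smooth real solution near any metric whose scalar curvature is at most $2\Lambda$ at a single point, nor near any metric of positive Ricci curvature. So there is never a global solution, and there is not even a local one when $\Lambda\geq0$ and $\Sigma$ carries no metric of positive scalar curvature.

With no assumption on curvature or topology, we rule out every local solution which loses a bounded number of derivatives and whose evolution vector field has a flow. It follows that there is no open set on which Wheeler's thick sandwich problem is well posed with a bounded loss of derivatives.
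\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected manifold of dimension $n\geq3$, and let $\calm\Sigma$ be the space of its smooth riemannian metrics. A space-like embedding of $\Sigma$ in a vacuum spacetime with cosmological constant $\Lambda$ determines a point\footnote{The momentum $\pi$ is a smooth contravariant symmetric tensor density. We always vary it as such, and only afterwards use a metric to turn it, or its variation, into a covariant tensor. A dot between tensors is the pointwise inner product.} $(\gamma,\pi)$ of $T^*\calm\Sigma$. The points obtained in this way form the \emph{constraint set} $\calc$, defined by
\begin{equation}\label{constraints}
\dv\pi=0\,,\qquad \pi\cdot G\pi-R(\gamma)+2\Lambda=0\,,
\end{equation}
where $G\pi=\pi-\frac1{n-1}(\Tr\pi)\gamma$. The motion of the hypersurface with shift $X$ and lapse $\phi$ is generated by
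\[
C_{(X,\phi)}=\int_\Sigma\bigl\{\pi\cdot\mathcal L_X\gamma+\phi\,(\pi\cdot G\pi-R+2\Lambda)\bigr\}\,\mathrm{vol}_\gamma\,.
\]

Blohmann, Fernandes, and Weinstein \cite{BFW} traced the Poisson brackets of these functions to a groupoid of pairs of hypersurfaces. Its base is much larger than the phase space, and they raised the problem of making the structure descend. The coefficients in the brackets depend on $\gamma$ alone, so they already make sense over $\calm\Sigma$. The hamiltonian way to bring the symmetry down to that space is to choose a lagrangian section of $T^*\calm\Sigma$ lying in $\calc$. Locally, this means finding a real function $S$ of the metric with
\begin{equation}\label{EHJ}
\dv\frac{\delta S}{\delta\gamma}=0\,,\qquad
\frac{\delta S}{\delta\gamma}\cdot G\,\frac{\delta S}{\delta\gamma}-R+2\Lambda=0\,.
\end{equation}

This is the \emph{Einstein--Hamilton--Jacobi equation}, introduced by Peres \cite{Peres} in 1962.\footnote{Earlier work is discussed in Section \ref{sec-history}.} It is the usual link between the constraints and their quantization: $S$ is the phase of a WKB solution of the Wheeler--DeWitt equation, and the flow which it defines on $\calm\Sigma$ supplies the semiclassical notion of time. The best known candidate for $S$ comes from the groupoid itself. Wheeler's \emph{sandwich conjecture} says that two hypersurfaces in a vacuum spacetime can be specified, together with the spacetime, by giving their two metrics. The vacuum part of the groupoid would then be the pair groupoid of $\calm\Sigma$, and the action between the hypersurfaces would solve \eqref{EHJ}.

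We show that these constructions fail, even on small open sets of metrics.
\begin{itemize}
\item Equation \eqref{EHJ} has no smooth solution near a metric with $R\leq2\Lambda$ at one point, or near a metric with $\Ric>0$. It therefore has none on any nonempty $C^1$-open set of metrics. If $\Lambda\geq0$ and $\Sigma$ admits no metric of positive scalar curvature, it has no local solution at all (Theorem \ref{thm-smooth}).
\item On every $\Sigma$, for every $\Lambda$, and near every metric, there is no solution which has finite loss of derivatives and whose flow exists. The sandwich problem is nowhere well posed with finite loss of derivatives (Theorem \ref{thm-tame}).
\end{itemize}
We do not assume that $S$ is local or has any particular form. Finite loss of derivatives is defined in Section \ref{subsec-descent}; it holds for all the smooth tame maps of Nash--Moser theory.

The mechanism can be seen in a harmonic oscillator of frequency $\lambda$. There, the second derivative $a$ of a Hamilton--Jacobi function obeys $\dot a=-a^2-\lambda^2$, so a caustic forms in a time of order $1/\lambda$, and gravitational waves have arbitrarily high frequencies. The difficulty is that the kinetic form $G$ is indefinite, and the unknown Hessian of $S$ may couple a wave to infinitely many modes which turn the opposite way. In Section \ref{sec-caustics} we control those modes by an elliptic estimate or by Bochner's formula. In Section \ref{sec-indefinite} neither is available. We show instead that the troublesome modes are polynomially fewer than the waves, and we replace the Riccati equation by an identity involving two times, in which they can be avoided by counting dimensions.

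\section{Hamilton--Jacobi fields}

Smoothness is meant in the diffeological sense, as in \cite{BFW}. For maps between open subsets of Fr\'echet spaces, it amounts to the existence and joint continuity of all iterated directional derivatives \cite{KM}. Open sets of metrics are nonempty and, unless we say otherwise, open in the $C^\infty$ topology. We write $\la\ ,\ \ra$ and $\|\ \|$ for the $L^2$ product and norm, $\|\ \|_l$ for the Sobolev norms, and $\Delta=\Tr\nabla^2$. The letters $c$ and $C$ denote positive constants.

\subsection{Descent to the space of metrics}\label{subsec-descent}

\begin{dfn}
A {\bf Hamilton--Jacobi field} on an open set $\calo\subseteq\calm\Sigma$ is a smooth section $\Pi$ of $T^*\calm\Sigma$ over $\calo$, with values in $\calc$, whose derivative is symmetric:
\[
\la D\Pi(\gamma)v,w\ra=\la D\Pi(\gamma)w,v\ra\,.
\]
\end{dfn}

By a smooth solution of \eqref{EHJ} we mean a function $S$ whose differential is such a section. Differentiating $C_{(X,\phi)}(\gamma,\Pi(\gamma))=0$ and using the symmetry, we see that the hamiltonian vector fields of the constraints are tangent to the graph of $\Pi$. The Lie algebroid which they define over $\calc$ (see \cite{BSchW}) thus restricts to the graph. It becomes a Lie algebroid over $\calo$ with anchor
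\[
\rho(X,\phi)=\mathcal L_X\gamma+2\phi\,G\Pi(\gamma)\,.
\]

Vector fields on Fr\'echet spaces need not have flows, so the passage from the algebroid to a local groupoid is a further condition.

\begin{dfn}
A Hamilton--Jacobi field is {\bf integrable} at $\gamma_0$ if $\rho(0,1)$ has a smooth local flow near $\gamma_0$. It has {\bf finite loss} if, for each smooth curve $\gamma_t$ in $\calo$, there is an $r$ such that $A_t=D\Pi(\gamma_t)$ satisfies, for every integer $l\geq0$,
\begin{equation}\label{loss}
\|A_tw\|_l\leq C_l\|w\|_{l+r}
\end{equation}
for $t$ in a neighborhood of $0$, which may depend on $l$.
\end{dfn}

A smooth tame map in the sense of Hamilton \cite{Ham} has finite loss. Neither of these two conditions is used before Section \ref{sec-indefinite}.

\subsection{Sandwiches}

A {\bf history} is a path in $\calc$ which solves Hamilton's equations for some time-dependent lapse and shift. Every smooth path of space-like embeddings in a vacuum spacetime induces one. A {\bf Jacobi field} along a history is a solution $(w_t,e_t)$ of the linearized constraint and evolution equations, in which lapse and shift may also vary. The symplectic form
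\[
\omega\bigl((w,e),(w',e')\bigr)=\la e,w'\ra-\la w,e'\ra
\]
is constant on pairs of Jacobi fields. Indeed, the linearized evolution is hamiltonian except for the terms coming from the variations of lapse and shift. Those terms are hamiltonian vector fields of constraints, so they are $\omega$-orthogonal to all solutions of the linearized constraints.

A {\bf sandwich} is an isometry class of pairs $(i_+,i_-)$ of embeddings of $\Sigma$ as space-like Cauchy hypersurfaces in a maximal globally hyperbolic vacuum spacetime, the two faces being joined by a smooth family of such hypersurfaces. It is a morphism in the groupoid of \cite{BFW}. A family of sandwiches is smooth if, locally in the parameters, it is represented by smoothly varying metrics and embeddings on a fixed neighborhood of the region swept out. A set of sandwiches is open if its preimage under each smooth family is open. We write $(\gamma_\pm,\pi_\pm)$ for the data on the faces.

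\begin{dfn}
A {\bf solution operator} on an open subset of $\calm\Sigma\times\calm\Sigma$ is a smooth map assigning to each pair $(\gamma_+,\gamma_-)$ a sandwich with these metrics on its faces. The sandwich problem is {\bf well posed} on this subset if there is a solution operator whose values are locally unique, in the sense that they form an open set of sandwiches.
\end{dfn}

\begin{lemma}\label{lem-sandwich}
For any solution operator and any fixed $\gamma_-$, the map $\gamma_+\mapsto\pi_+$ is a Hamilton--Jacobi field. If the values of the operator are locally unique, this field is integrable at every point.
\end{lemma}

\begin{proof}
In a smooth family of sandwiches, the hypersurfaces joining the faces can be chosen, locally, to depend smoothly on the parameters. Two variations of $\gamma_+$ therefore give two Jacobi fields. Their metric components vanish on the lower face, so $\omega$ vanishes on them. On the upper face, this is the required symmetry.

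Pushing $i_+$ along its unit normal geodesics is a smooth local flow on sandwiches. It fixes $\gamma_-$, and $\dot\gamma_+=2G\pi_+$. If the image of the solution operator is open, the flow restricts to it and gives a local flow of $\rho(0,1)$.
\end{proof}

We say that the problem is well posed {\bf with finite loss} if, in addition, these Hamilton--Jacobi fields have finite loss.

\subsection{The linearized equations}

At $(\gamma,\pi)\in\calc$, the linearized constraints are
\begin{equation}\label{lincon}
\dv e=Jw\,,\qquad 2\,G\pi\cdot e=Qw\,,
\end{equation}
where $(Jw)_i=\pi^{jk}(\frac12\nabla_iw_{jk}-\nabla_jw_{ki})$, and $Qw$ is $\dv\dv w-\Delta\Tr w$ plus terms of order zero. With lapse $1$ and shift $0$, the linearized evolution is generated by
\begin{equation}\label{generator}
L=\begin{pmatrix}B&2G\\-V&-B^*\end{pmatrix},
\end{equation}
where
\[
Bw=2(w\pi+\pi w)-\tfrac2{n-1}\bigl((\Tr\pi)w+(\pi\cdot w)\gamma\bigr)-(\Tr w)G\pi\,.
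\]
The operator $V$ is symmetric and equals the linearized Einstein tensor of $\gamma$ up to terms of order zero. Its principal symbol is
\[
w\longmapsto\tfrac12|\xi|^2\bigl(w^\perp-(\Tr w^\perp)\gamma^\perp\bigr)\,,
\]
where $\perp$ denotes restriction to the orthogonal complement of $\xi$. Two consequences will be needed. The operator $V\nabla^2$ on functions has order at most $3$, and for trace-free $w$,
\begin{equation}\label{potential}
\la w,Vw\ra=\tfrac12\|\nabla w\|^2-\|\dv w\|^2+O(\|w\|_1\|w\|)\,.
\end{equation}

We call a history {\bf gaussian} if its lapse is $1$ and its shift is $0$, and a Jacobi field along it gaussian if these are not varied. We will use the well-posedness of the linearized Cauchy problem \cite{FM} in the following form. Each solution $z$ of \eqref{lincon} at time $t$ is the value of a unique gaussian Jacobi field $s\mapsto U(s,t)z$, and on compact time intervals
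\begin{equation}\label{cauchy}
\|U(s,t)z\|_l\leq C_l\|z\|_{l+r_0}\,,
\end{equation}
with $r_0$ independent of $l$.\footnote{In harmonic gauge this is the energy estimate for a linear wave equation. One returns to gaussian gauge by integrating along the normal geodesics, as in the construction of gaussian vector fields in \cite{BFW}. This costs a fixed number of derivatives.}

\subsection{Splitting the momentum}

The kinetic form can be written as a square plus terms of lower order. For a function $m$, put
\[
Zm=\nabla^2m-(\Delta m)\gamma\,,\qquad Pm=\pi\cdot\nabla^2m\,.
\]

\begin{lemma}\label{lem-split}
Given a symmetric tensor $e$, define $m$ and $\sigma$ by
\[
(n-1)(1-\Delta)m=\Tr e\,,\qquad e=\sigma+Zm\,.
\]
Then $\|m\|_{l+2}\leq C_l\|e\|_l$ for every integer $l$, and for every symmetric tensor $v$,
\begin{align}
\la e,Ge\ra&=\|\sigma\|^2-(n-1)\|m\|^2+\la\Ric dm,dm\ra-2\la\dv e,dm\ra\,,\label{kinetic}\\
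G\pi\cdot e&=Pm+G\pi\cdot\sigma\,,\label{energy}\\
\la e,v\ra&=\la\sigma,v\ra+\la dm,\,d\Tr v-\dv v\ra\,.\label{pairing}
\end{align}
\end{lemma}

\begin{proof}
The bound is elliptic regularity, and \eqref{pairing} is an integration by parts. We have $GZm=\nabla^2m$, which gives \eqref{energy} and
\[
\la e,Ge\ra=\la\sigma,G\sigma\ra+2\la e,\nabla^2m\ra-\la Zm,\nabla^2m\ra\,.
\]
Now $\Tr\sigma=(n-1)m$, and Bochner's formula says that $\la Zm,\nabla^2m\ra=-\la\Ric dm,dm\ra$. This proves \eqref{kinetic}.
\end{proof}

\section{Caustics}\label{sec-caustics}

In this section $\Pi$ is any Hamilton--Jacobi field and $\gamma_0$ is a point of its domain.

\subsection{The Riccati equation}

By continuity of the derivatives of $\Pi$, there is an integer $k\geq2$ such that, for all $\gamma$ near $\gamma_0$,
\begin{equation}\label{order}
\|D\Pi(\gamma)w\|\leq C\|w\|_k\,,\qquad\|D^2\Pi(\gamma)(v,w)\|\leq C\|v\|_k\|w\|_k\,.
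\end{equation}
Since $D\Pi$ is symmetric, duality gives
\begin{equation}\label{weak}
\|D\Pi(\gamma)w\|_{-k}\leq C\|w\|\,.
\end{equation}

Fix a lapse $\phi$. The equation $\dot\gamma=\rho(0,\phi)$ may have no solution through $\gamma_0$, but it determines a formal Taylor series in $t$. By Borel's lemma, there is a smooth curve $\gamma_t$ for which $\dot\gamma_t-\rho(0,\phi)(\gamma_t)$ vanishes to infinite order at $t=0$. Put $\pi_t=\Pi(\gamma_t)$ and $A_t=D\Pi(\gamma_t)$. For the rest of this section, all operators and inner products at time $t$ are those of $(\gamma_t,\pi_t)$.

\begin{prop}
Let $w=w_t$ be a smooth family of symmetric tensors supported in the interior of $\{\phi=1\}$. Put $e=A_tw$, $v=Bw-\dot w$, and $a=\la e,w\ra$. Then, for every $j$,
\begin{equation}\label{riccati}
-\dot a=2\la e,\phi Ge\ra+2\la e,v\ra+\la w,Vw\ra+O\bigl(|t|^j\|w\|_k^2\bigr)\,.
\end{equation}
\end{prop}

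\begin{proof}
Differentiating $C_{(0,\phi)}(\gamma,\Pi(\gamma))=0$ twice in the direction $w$ gives
\[
2\la e,\phi Ge\ra+2\la e,Bw\ra+\la w,Vw\ra+\la D^2\Pi(w,w),\rho(0,\phi)\ra=0\,.
\]
The trilinear form $\la D^2\Pi(\cdot,\cdot),\cdot\ra$ is totally symmetric, so
\[
\dot a=\la D^2\Pi(w,w),\dot\gamma_t\ra+2\la e,\dot w\ra\,.
\]
Combine the two equations, and use \eqref{order} to bound the term containing $\dot\gamma_t-\rho(0,\phi)$.
\end{proof}

\subsection{Wave packets}

Suppose that $\phi=1$ near a point $x_0$. Choose a function $y$ whose gradient $\xi$ at $x_0$ is a unit eigenvector of $\pi_0$. The trace-free symmetric tensors at $x_0$ which annihilate $\xi$ form a space of dimension $\frac12n(n-1)-1\geq2$, so this space contains a unit tensor orthogonal to $\pi_0$. Extend that tensor to a smooth family $\theta_t$ near $x_0$ which is trace-free and annihilates $\grad y$ with respect to $\gamma_t$. Take a smooth function $\beta$ of unit $L^2$ norm, supported within a small distance $\delta$ of $x_0$, and set
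\[
w_t=\beta\cos(\lambda y)\,\theta_t\,,\qquad0\leq t\leq\lambda^{-1/2}.
\]

On this time interval, the error in \eqref{riccati} tends to zero as $\lambda\to\infty$. We have $\Tr w=0$, and $\dv w$ contains no term of order $\lambda$. So, for small $\delta$ and for $\lambda$ large in terms of $\delta$, \eqref{potential} gives
\begin{equation}\label{packet}
\|w\|+\|v\|\leq C,\quad\|\dv w\|\leq C_\delta,\quad\|Qw\|\leq C_\delta\lambda,\quad\la w,Vw\ra\geq\lambda^2/8\,,
\end{equation}
with $C$ independent of $\delta$. We also claim that
\begin{equation}\label{polarization}
\|Jw\|+\|d\Tr v-\dv v\|\leq C\delta\lambda\,.
\end{equation}
It suffices to check that the coefficients of $\lambda\beta\sin(\lambda y)$ vanish at $x=x_0$, $t=0$. At that point $\theta\pi\xi=0$ and $\theta\cdot\pi=0$. This takes care of $Jw$, and shows that $B\theta$ is trace-free and annihilates $\xi$. The same holds for $\dot\theta$, since $\Tr\dot\theta=\dot\gamma\cdot\theta$ and $\dot\theta\xi=\theta\dot\gamma\xi$, with $\dot\gamma=2G\pi$.

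We will use these packets to derive the inequality
\begin{equation}\label{blowup}
-\dot a\geq c\,(a^2+\lambda^2)\qquad\text{for }0\leq t\leq\lambda^{-1/2},
\end{equation}
with $c$ independent of $\lambda$. It is impossible for large $\lambda$, because it makes $\arctan(a/\lambda)$ decrease by at least $c\lambda^{1/2}$.

\subsection{Two obstructions}

\begin{prop}\label{prop-ricci}
The Ricci curvature of $\gamma_0$ is not everywhere positive definite.
\end{prop}

\begin{proof}
Suppose that it is. Take $\phi=1$ and any $x_0$, and split $e$ as in Lemma \ref{lem-split}. By \eqref{weak}, $\|m\|_{2-k}\leq C$. Interpolation gives $\|m\|^2\leq\eps\|dm\|^2+C_\eps$ for every $\eps>0$. From \eqref{kinetic}, \eqref{lincon}, and \eqref{polarization} we get
\[
\la e,Ge\ra\geq\|\sigma\|^2+c\|dm\|^2-C\delta^2\lambda^2-C\,,
\]
and from \eqref{pairing},
\[
|\la e,v\ra|\leq C\|\sigma\|+C\delta\lambda\|dm\|\,.
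\]
These constants do not depend on $\delta$. Fixing $\delta$ small enough, we conclude from \eqref{riccati} and \eqref{packet} that
\[
-\dot a\geq c\,(\|\sigma\|^2+\|dm\|^2+\lambda^2)\,.
\]
By \eqref{pairing} again, $|a|\leq C\|\sigma\|+C_\delta\|dm\|$, and \eqref{blowup} follows.
\end{proof}

\begin{prop}\label{prop-definite}
There is no point of $\Sigma$ at which $\pi_0$ is positive or negative definite.
\end{prop}

\begin{proof}
Suppose that $\pi_0$ is definite at $x_0$. For small $t$, the operator $P$ is then uniformly elliptic on a fixed ball around $x_0$. Let $\chi$ be compactly supported in that ball and equal to $1$ near $x_0$, and take $\phi=\chi^{2k}$. (Recall that $k$ was chosen before $\phi$.) Fix $\delta$ so small that \eqref{packet} holds and $\chi=1$ near the support of $w$. Put $f=\chi^ke$, and apply Lemma \ref{lem-split} to write $f=\sigma+Zm$.

The error terms will be measured by $\nu=\|f\|_{-1}+\|\dv f\|_{-1}$. The momentum constraint gives
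\[
\dv f=Jw+k\chi^{k-1}e(\grad\chi,\cdot)\,,
\]
so $\nu\leq C(\|\chi^{k-1}e\|_{-1}+1)$. By Lemma \ref{lem-weight} and \eqref{weak},
\begin{equation}\label{nu}
\nu\leq\eps\|f\|+C_\eps\qquad\text{for every }\eps>0\,.
\end{equation}
The energy constraint and \eqref{energy} give $Pm=\frac12Qw-G\pi\cdot\sigma$. The interior elliptic estimate for $P$ on the support of $\chi$ therefore yields
\[
\|f\|\leq\|\sigma\|+C(\|Pm\|+\|m\|)\leq C(\|\sigma\|+\lambda+\nu)\,.
\]
With \eqref{nu}, this shows that $\|f\|\leq C(\|\sigma\|+\lambda)$.

Since $\|m\|_1\leq C\nu$ and $\|m\|_2\leq C\|f\|$, formula \eqref{kinetic} gives $\la f,Gf\ra\geq\|\sigma\|^2-C\nu\|f\|$. Also $\la e,v\ra=\la f,v\ra$. Hence \eqref{riccati} implies
\[
-\dot a\geq2\|\sigma\|^2+\lambda^2/8-C(\nu+1)\|f\|-1\geq c\,(\|\sigma\|^2+\lambda^2)\,,
\]
where we take $\eps$ small in \eqref{nu} and then $\lambda$ large. Finally $|a|=|\la f,w\ra|\leq C(\|\sigma\|+\lambda)$, so \eqref{blowup} holds.
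\end{proof}

The energy constraint turns the last proposition into a restriction on the metric alone, and we arrive at our first main result.

\begin{thm}\label{thm-smooth}
Let $\Sigma$ be a closed connected manifold of dimension $n\geq3$, and let $\Lambda$ be any real number. If $\Pi$ is a Hamilton--Jacobi field on $\calo$, then for every $\gamma\in\calo$ the tensor $\Pi(\gamma)$ is nowhere definite, $R(\gamma)>2\Lambda$ everywhere, and $\gamma$ does not have positive Ricci curvature. Consequently:
\begin{enumerate}
\item Equation \eqref{EHJ} has no smooth solution on $\calm\Sigma$, or on any $C^1$-open subset.
\item If $\Lambda\geq0$ and $\Sigma$ admits no metric of positive scalar curvature,\footnote{This includes all closed manifolds with a metric of nonpositive sectional curvature, and all closed orientable $3$-manifolds with an aspherical prime summand \cite{GL}.} it has no smooth solution on any open set.
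\item The sandwich problem has no solution operator near a pair of metrics one of which has $R\leq2\Lambda$ at some point or has positive Ricci curvature.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop-definite}, at each point there is a unit vector $\xi$ with $\pi(\xi,\xi)=0$. Then $(\Tr\pi)^2=(\Tr\pi^\perp)^2\leq(n-1)|\pi|^2$, so $R\geq2\Lambda$ by \eqref{constraints}. The inequality is strict because $\calo$ is open and the scalar curvature at a point can be lowered by a small perturbation. The assertion about Ricci curvature is Proposition \ref{prop-ricci}.

A $C^1$-small conformal change can give $R$ any value at a chosen point, which proves (1). Statement (2) is immediate. Statement (3) follows from Lemma \ref{lem-sandwich}, applied to either face.
\end{proof}

\section{Indefinite momentum}\label{sec-indefinite}

When $\pi$ is nowhere definite, $P$ is nowhere elliptic, and nothing controls the Ricci term in \eqref{kinetic}. We now give a different argument, which needs no information about curvature.

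\subsection{Invariant families}

Fix a gaussian history $(\gamma_t,\pi_t)$ defined near $t=0$. In this section, all identifications and inner products, and the splitting of Lemma \ref{lem-split}, are made with the \emph{fixed} metric $\gamma_0$. The symbols $\pi$, $G$, $P$, $Q$, and $V$ refer to time $0$. The operators in \eqref{lincon} and \eqref{generator} become smooth families in $t$, with the stated form at $t=0$.

\begin{dfn}
An {\bf invariant family} is a family of linear operators $A_t$ on smooth symmetric tensors, with $A_tw$ continuous in $t$, such that for every $w$ the vectors $z_t=(w,A_tw)$ satisfy the linearized constraints at time $t$, and
\begin{equation}\label{twotime}
\omega\bigl(z_s,U(s,t)z_t\bigr)=0\qquad\text{for all small }s,t\,.
\end{equation}
\end{dfn}

If $\Pi$ is integrable at $\gamma_0$, the flow lines of $\rho(0,1)$ lift by $\Pi$ to gaussian histories. Linearizing the flow along the line through $\gamma_0$ shows that $U(s,t)$ takes the graph of $D\Pi(\gamma_t)$ into that of $D\Pi(\gamma_s)$. These graphs are isotropic, so $D\Pi(\gamma_t)$ is an invariant family.

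\begin{prop}\label{prop-invariant}
No invariant family satisfies the estimates \eqref{loss}.
\end{prop}

The proof occupies the next three subsections. Suppose that $A_t$ is such a family. Note first that $\pi$ is nowhere zero. At a zero of $\pi$, the constraint \eqref{lincon} would force $Qw$ to vanish for every $w$, which it does not.

\subsection{Averaging in time}

Let $\lambda$ be large, and set
\[
\eps=\frac1{20(n+7)}\,,\qquad\mu=\lambda^{1+\eps},\qquad T=\lambda^{-1+\eps},\qquad h=\lambda^{-1-4\eps}.
\]
Let $\eta(t)=T^{-1/2}\eta_1(t/T)$, where $\eta_1\in C_c^\infty(0,1)$ is real and $\int\eta_1^2=1$. Let $\kappa$ be the even Schwartz function with $\int\kappa(t)e^{-i\tau t}dt=\sech(h\tau)$. For time-dependent tensor fields $f$ and $g$, define
\[
(f,g)_*=\iint\eta(s)\eta(t)\kappa(s-t)\la f_s,g_t\ra\,ds\,dt\,.
\]
In terms of the unitary Fourier transform in time,
\[
|f|_*^2:=(f,f)_*=\int\sech(h\tau)\,\|\widehat{\eta f}(\tau)\|^2\,d\tau\,.
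\]
Thus $|f|_*\leq\sup\|f_t\|$, and $|f|_*=(1+o(1))\|f\|$ if $f$ is constant in time.

We call $f$ {\bf moderate} if there is an $r$ such that $\|f_t\|_l\leq C_l\lambda^{l+r}$ on $[0,T]$ for every $l$, as $\lambda\to\infty$. A quantity is {\bf negligible} if it is $O(\lambda^{-j})$ for every $j$. We write $E_\mu$ for the span of the eigensections of $-\Delta$ with eigenvalue at most $\mu^2$, and also for the projection onto it. If $f$ is moderate, then $(1-E_\mu)f_t$ is negligible in every Sobolev norm.

\begin{lemma}\label{lem-average}
Let $f$ and $g$ be moderate. The following hold up to negligible errors.
\begin{enumerate}
\item $\bigl|\iint\eta(s)\eta(t)\kappa(s-t)(s-t)^j\la f_s,g_t\ra\,ds\,dt\bigr|\leq C_jh^j|f|_*|g|_*$.
\item If $D_t$ is a fixed smooth family of differential operators of order $l$, then $|Df|_*\leq C\mu^l|f|_*$. If $D_0=0$, then $|Df|_*\leq CT\mu^l|f|_*$.
\item If $a(t)$ is a real Lipschitz function bounded by a power of $\lambda$, then
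\[
\Bigl|\iint\eta(s)\eta(t)\kappa(s-t)\frac{a(s)-a(t)}{s-t}\,ds\,dt\Bigr|\leq CT^{-1}|a|_*\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Plancherel's theorem, since $|\sech^{(j)}|\leq C_j\sech$.

For (2), suppose first that $D$ is independent of $t$. We may replace $f$ by $E_\mu f$, and $D$ has norm $O(\mu^l)$ on $E_\mu$. In general, expand $D_t$ in powers of $t$. Since $T\leq\lambda^{-1/2}$, the remainder can be made smaller than any given power of $\lambda$, so it suffices to show that $|tf|_*\leq CT|f|_*$. On $[0,T]$ we can write
\[
t=T\int\psi(x)e^{ixt/T}dx
\]
with a fixed Schwartz function $\psi$. For $|x|\leq T/h$, multiplication by $e^{ixt/T}$ changes $|\ |_*$ by a bounded factor. The rest of the integral is negligible, because $T/h=\lambda^{5\eps}$.

The integral in (3) equals $2\int\eta a\,\widetilde\eta\,dt$, where $\widetilde\eta$ is the convolution of $\eta$ with the principal value of $\kappa(t)/t$. The corresponding Fourier multiplier vanishes at $0$ and has derivative $-i\sech(h\tau)$, so it is bounded by $|\tau|$. The integral is therefore at most $2\int|\widehat{\eta a}|\,|\tau\widehat\eta|\,d\tau$. On $|\tau|\leq1/h$, use the Cauchy--Schwarz inequality and $\|\tau\widehat\eta\|_{L^2}\leq C/T$. The remaining part is negligible.
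\end{proof}

\subsection{Choosing the test tensor}

Lemma \ref{lem-waves} provides a space $W_\lambda$ of trace-free, almost transverse tensors of frequency comparable to $\lambda$, with $\dim W_\lambda\geq c\lambda^n$. Lemma \ref{lem-count} provides a projection $\Gamma$ of rank $O(\mu^{n-1/16})$ such that
\begin{equation}\label{coercive}
\mu^2\|m\|\leq C\mu^{1/8}\|Pm\|+\mu^2\|\Gamma m\|\qquad\text{for }m\in E_\mu\,.
\end{equation}
For $w\in W_\lambda$, write $e_t=A_tw=\sigma_t+Zm_t$, and impose the linear conditions
\begin{equation}\label{moments}
\int t^j\eta(t)\,\Gamma m_t\,dt=0\,,\qquad0\leq j<j_0:=\lceil\lambda^{7\eps}\rceil\,.
\end{equation}
Their number is $O(\lambda^{7\eps}\mu^{n-1/16})=o(\lambda^n)$. So they have a solution with $\|w\|=1$, which we now fix. By \eqref{loss}, the fields $w$, $e$, $\sigma$, and $m$ are moderate.

We claim that $|\Gamma m|_*$ is negligible. For $|\tau|\leq\lambda^\eps/h$ we have $T|\tau|\leq\lambda^{6\eps}$. Expanding $e^{-i\tau t}$ and using \eqref{moments}, we bound the Fourier transform of $\eta\Gamma m$ by a power of $\lambda$ times
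\[
(\lambda^{6\eps})^{j_0}/j_0!\leq(3\lambda^{-\eps})^{j_0}.
\]
For larger $|\tau|$, the weight $\sech(h\tau)$ is itself negligible. This proves the claim.

Put $Y=|\sigma|_*+\lambda$. Negligible errors can be absorbed in the bounds below, so we omit them. We have $\|Qw\|\leq C\lambda$ by Lemma \ref{lem-waves}. The energy constraint at time $t$, together with \eqref{energy} and Lemma \ref{lem-average}(2), gives
\[
|Pm|_*\leq C\bigl(|\sigma|_*+\lambda+T\mu^2+T|e|_*\bigr)\leq C\bigl(\lambda^{3\eps}Y+T\mu^2|m|_*\bigr)\,.
\]
Apply \eqref{coercive} to $E_\mu\widehat{\eta m}(\tau)$ and integrate. Since $T\mu^{1/8}\to0$, the last term above can be absorbed, and we obtain
\begin{equation}\label{size}
\mu^2|m|_*+|e|_*\leq C\lambda^{1/4}Y\,,\qquad|m|_*+|dm|_*\leq C\lambda^{-3/4}Y\,.
\end{equation}
In the same way, the momentum constraint gives
\[
|\dv e|_*\leq C(\mu+T\mu|e|_*)\leq C\lambda^{1/4+2\eps}Y\,.
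\]
Applying \eqref{kinetic} to the real and imaginary parts of $\widehat{\eta e}(\tau)$, we find that $(e,Ge)_*=|\sigma|_*^2+o(Y^2)$. Since $\la w,Vw\ra\geq c\lambda^2$,
\begin{equation}\label{positive}
2(e,Ge)_*+(w,Vw)_*\geq cY^2\,.
\end{equation}
Finally, \eqref{pairing} and the bound $\|\dv w\|\leq C$ show that $a(t)=\la e_t,w\ra$ satisfies
\begin{equation}\label{abound}
|a|_*\leq CY\,.
\end{equation}

\subsection{The two-time identity}

A gaussian Jacobi field $u$ satisfies $\partial_t^ju=L_j(t)u$, where $L_1=L$ and $L_{j+1}=\dot L_j+L_jL$. Expand $U(s,t)z_t$ about $s=t$ in \eqref{twotime}, and divide by $s-t$. Since $\omega(z_s,z_t)=a(s)-a(t)$, the result is
\begin{equation}\label{taylor}
-\frac{a(s)-a(t)}{s-t}=\sum_{j=1}^N\frac{(s-t)^{j-1}}{j!}\,\omega\bigl(z_s,L_j(t)z_t\bigr)+O\bigl(|s-t|^N\lambda^{N+r_1}\bigr)\,.
\end{equation}
By \eqref{loss} and \eqref{cauchy}, the exponent $r_1$ is independent of $N$. This identity also shows that $a$ is Lipschitz.

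Integrate \eqref{taylor} against $\eta(s)\eta(t)\kappa(s-t)$. The remainder contributes $O(\lambda^{r_1-4\eps N})$, and we fix $N$ so that this tends to zero. By Lemma \ref{lem-average}(3) and \eqref{abound}, the left side contributes $O(Y/T)=O(\lambda^{-\eps}Y^2)$. It remains to evaluate the sum.

Say that a block operator has {\bf weight} $j$ if its entries have orders at most
\[
\begin{pmatrix}j&j-1\\j+1&j\end{pmatrix},
\]
an entry of negative order being zero. Weights add under composition. Let
\[
K=\begin{pmatrix}0&2G\\-V&0\end{pmatrix}.
\]
By induction, $L_j(t)-K^j$ is the sum of a family of weight $j-1$ and a family of weight $j$ which vanishes at $t=0$.

For pairs, put $|(q,p)|_*=\mu|q|_*+|p|_*$. By Lemma \ref{lem-average}(2), an operator of weight $j$ multiplies this norm by at most $C\mu^j$. By part (1) of that lemma, the integral of $(s-t)^{j-1}\omega(u_s,u'_t)$ against our kernel is at most $Ch^{j-1}\mu^{-1}|u|_*|u'|_*$. Since $|z|_*\leq C\lambda^{1/4}Y$, replacing $L_j(t)$ by $K^j$ changes the $j$th term by at most
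\[
C(h\mu)^{j-1}(T+\mu^{-1})\lambda^{1/2}Y^2=o(Y^2)\,.
\]
After this replacement, the term $j=1$ is the left side of \eqref{positive}.

For $j\geq2$, write $z=z'+z''$, with $z'=(w,\sigma)$ and $z''=(0,Zm)$. We have $|z'|_*\leq C\lambda^\eps Y$ and $h\mu=\lambda^{-3\eps}$, so the part of the $j$th term involving only $z'$ is $O(\lambda^{-\eps}Y^2)$. Next,
\[
K^2z''=(0,-2V\nabla^2m)\,.
\]
As $V\nabla^2$ has order $3$, estimate \eqref{size} gives $|K^jz''|_*\leq C\mu^{j-1}\lambda^{1/4}Y$, which is better by a factor $\mu^{-1}$ than the weight alone would give. Since $K$ is skew for $\omega$, this gain is available whichever argument contains $z''$. The parts involving $z''$ are therefore $O(\mu^{-1}\lambda^{1/2}Y^2)$.

We have shown that the left side of \eqref{positive} is $o(Y^2)$. This contradiction proves Proposition \ref{prop-invariant}. With Lemma \ref{lem-sandwich}, it gives our second main result.

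\begin{thm}\label{thm-tame}
Let $\Sigma$ be a closed connected manifold of dimension $n\geq3$, and let $\Lambda$ be any real number.
\begin{enumerate}
\item No Hamilton--Jacobi field with finite loss is integrable at any point.
\item There is no open subset of $\calm\Sigma\times\calm\Sigma$ on which the sandwich problem is well posed with finite loss.
\end{enumerate}
\end{thm}

\section{Discussion: what survives}

The two theorems leave one case of \eqref{EHJ} undecided. We have not excluded a smooth local solution which obeys all the restrictions of Theorem \ref{thm-smooth} and which either has no flow or loses an unbounded number of derivatives. We also make no claim about solutions of finite differentiability, or about the existence of a sandwich for an individual pair of metrics. The descent to all of $T^*\calm\Sigma$ sought in \cite{BFW} involves the anchor away from the constraint set, and it is a separate question.

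The dimension enters only through the existence of transverse trace-free waves, which are absent when $n=2$. The lorentzian signature enters through the sign of $V$. For riemannian spacetimes, the model equation is $\dot a=-a^2+\lambda^2$, which has bounded solutions.

The reality of $S$ is also used, since $a=i\lambda$ solves $\dot a=-a^2-\lambda^2$ for all time. Semiclassical states whose phase is complex in the high frequency directions, such as those of Halliwell and Hawking \cite{HH}, are not affected by our results. Neither are truncations to finitely many modes, or formal expansions. What fails is the use of a smooth real phase for the whole gravitational field, and with it the picture of an open set of metrics filled by one lagrangian family of classical spacetimes.

\section{Some history}\label{sec-history}

After Peres \cite{Peres} introduced \eqref{EHJ}, DeWitt \cite{DeWitt} used it as the classical limit of the quantum constraints. Gerlach \cite{Gerlach} derived the Einstein equations from it, and it has a central place in the account of geometrodynamics in \cite{MTW}. A real solution is the starting point for the semiclassical expansions of Banks \cite{Banks} and of Kiefer and Singh \cite{KS}. Parry, Salopek, and Stewart \cite{PSS} solved the equation as a formal series in spatial gradients. We know of no earlier theorem on the existence or nonexistence of actual real solutions in the full lorentzian theory.

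The sandwich conjectures go back to Baierlein, Sharp, and Wheeler \cite{BShW}; see \cite{BI} for a survey. Bartnik and Fodor \cite{BF} proved a local version of the infinitesimal, or thin, conjecture. In our setting their hypothesis is that $R<2\Lambda$ everywhere, together with a nondegeneracy condition. They observed that this inequality makes $\pi$ definite, and that definiteness makes their equations elliptic. We have used both observations. They also pointed out that the Maxwell analogue of the thick conjecture fails, but they considered a suitably restricted form of the gravitational conjecture plausible. Theorem \ref{thm-smooth}(3) shows that no restriction to an open subset of their region gives solutions depending smoothly on the data. \'O Murchadha and Roszkowski \cite{OR} had found spherically symmetric counterexamples to uniqueness.

The bad behavior of the Dirichlet problem for the wave equation is classical \cite{BD}, and the Riccati argument belongs to Sturm theory in its symplectic form \cite{Arnold}. Time-like boundaries behave differently: An and Anderson \cite{AA} prove that the initial boundary value problem with a prescribed boundary metric is well posed under a convexity condition.

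Friedman and Higuchi \cite{FH} and Giulini \cite{Giulini} studied the signature of the kinetic form on solutions of the momentum constraint. In particular, Giulini shows that it has just one negative direction at the round $3$-sphere, and infinitely many at metrics of negative Ricci curvature. The first fact is the model for Proposition \ref{prop-ricci}. The use of Bochner's formula in Lemma \ref{lem-split} follows the proof of the almost-Schur lemma by De Lellis and Topping \cite{DT}. The two-time argument was suggested by the theory, due to Kre\u{\i}n and Langer \cite{KL}, of functions whose difference quotients form a kernel with finitely many negative squares.

Finally, the program of \cite{BFW} has been continued through hamiltonian Lie algebroids \cite{BW}, and through a Lie--Rinehart algebra over an infinitesimal thickening of the phase space \cite{BSchW}. Those papers concern structures over the phase space or its extensions, rather than over $\calm\Sigma$.

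\appendix
\section{Three estimates}

Throughout this appendix the metric is fixed. The first lemma allows a cutoff to be differentiated at the price of a very weak norm.

\begin{lemma}\label{lem-weight}
For a smooth real function $\chi$, an integer $k\geq2$, and $\eps>0$, every smooth tensor $e$ satisfies
\[
\|\chi^{k-1}e\|_{-1}\leq\eps\|\chi^ke\|+C_\eps\|e\|_{-k}\,.
\]
\end{lemma}

\begin{proof}
Put $b_j=\|\chi^{k-j}e\|_{-j}$. For $0<j<k$, let $g=\chi^{k-j-1}e$ and $D=(1-\Delta)^{-j}$. The commutator $[D,\chi]$ has order $-2j-1$, so
\[
b_j^2=\la Dg,\chi^2g\ra+\la[D,\chi]g,\chi g\ra\leq b_{j+1}b_{j-1}+Cb_{j+1}b_j\,.
\]
Thus $b_j\leq\eps b_{j-1}+C_\eps b_{j+1}$ for every $\eps>0$. By induction on $j$, we get $b_j\leq\eps b_0+C_\eps b_{j+1}$ for every $\eps>0$. Chaining these inequalities, with successively smaller values of $\eps$, gives $b_1\leq\eps b_0+C_\eps b_k$.
\end{proof}

The second lemma counts gravitational waves.

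\begin{lemma}\label{lem-waves}
For $n\geq3$ and large $\lambda$, there is a space $W_\lambda\subseteq E_\lambda$ of trace-free symmetric tensors, of dimension at least $c\lambda^n$, whose unit vectors satisfy
\[
\|\dv w\|\leq C\,,\qquad\|Qw\|\leq C\lambda\,,\qquad\la w,Vw\ra\geq c\lambda^2.
\]
\end{lemma}

\begin{proof}
For a small $b>0$, let $W_\lambda$ consist of the trace-free $w\in E_\lambda$ with $E_{b\lambda}w=0$ and $E_{(1+b)\lambda}\dv w=0$. By Weyl's law, its dimension is at least a constant times
\[
\Bigl(\bigl(\tfrac12n(n+1)-1\bigr)(1-b^n)-n(1+b)^n+o(1)\Bigr)\lambda^n.
\]
Since $n\geq3$, we can fix $b$ so that the coefficient is positive.

Let $F$ be the restriction of $(1-E_{(1+b)\lambda})\dv$ to $E_\lambda$. The commutator of $\Delta$ and $\dv$ has order at most $2$, so the operator norms satisfy
\[
(1+b)^2\lambda^2\|F\|\leq\|\Delta F\|\leq\lambda^2\|F\|+C\lambda^2.
\]
Hence $\|F\|\leq C$ and $\|\Delta F\|\leq C\lambda^2$. On $W_\lambda$ we have $\dv w=Fw$, so $\|\dv w\|\leq C$ and $\|\dv w\|_1\leq C\lambda$. This gives the first two bounds. The third follows from \eqref{potential} and $\|\nabla w\|\geq b\lambda$.
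\end{proof}

The last lemma shows that far fewer modes escape the energy constraint.

\begin{lemma}\label{lem-count}
Let $\pi$ be a nowhere vanishing symmetric tensor, and let $P=\pi\cdot\nabla^2$. For large $\mu$, there is an orthogonal projection $\Gamma$ on functions, of rank $O(\mu^{n-1/16})$, for which \eqref{coercive} holds.
\end{lemma}

\begin{proof}
Using a fixed finite atlas, cover $\Sigma$ with bounded overlap by $O(\mu^{n/2})$ coordinate cubes of side $\mu^{-1/2}$. Choose functions $\psi_\alpha$ compactly supported in the cubes, with $\sum\psi_\alpha^2=1$ and $|\partial^j\psi_\alpha|\leq C_j\mu^{j/2}$. Let $\pi_\alpha$ be the value of $\pi$ at the center of the cube, and let $P_\alpha=\pi_\alpha^{ij}\partial_i\partial_j$. For $m\in E_\mu$,
\begin{equation}\label{freeze}
\sum_\alpha\|P_\alpha(\psi_\alpha m)\|^2\leq C\|Pm\|^2+C\mu^3\|m\|^2,\qquad
\sum_\alpha\|\psi_\alpha m\|_1^2\leq C\mu^2\|m\|^2.
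\end{equation}
Expand each $\psi_\alpha m$ in a Fourier series on its cube. The frequencies $\xi$ form a lattice with spacing comparable to $\mu^{1/2}$. By the second inequality, there is a constant $b$ such that the frequencies with $|\xi|>b\mu$ carry at most half of the total squared norm.

Call $(\alpha,\xi)$ bad if $|\xi|\leq b\mu$ and $|\pi_\alpha(\xi,\xi)|\leq\mu^{15/8}$. Since $\pi$ is nowhere zero, $|\pi_\alpha(v,v)|\geq c$ for some $v$ which is a coordinate vector or a sum of two. On a lattice line in the direction $v$, the function $\pi_\alpha(\xi,\xi)$ is a quadratic polynomial with leading coefficient bounded away from zero. The bad points on that line therefore lie in at most two intervals of length $O(\mu^{15/16})$, and there are $O(\mu^{7/16})$ of them. Each cube has $O(\mu^{(n-1)/2})$ such lines meeting $|\xi|\leq b\mu$. In all, there are $O(\mu^{n-1/16})$ bad pairs.

If all the bad Fourier coefficients of $m$ vanish, then Parseval's identity and \eqref{freeze} give
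\[
\mu^{15/4}\|m\|^2\leq C\|Pm\|^2+C\mu^3\|m\|^2,
\]
and so $\|Pm\|\geq c\mu^{15/8}\|m\|$ for large $\mu$. By the minimax principle, the restriction of $P$ to $E_\mu$ has $O(\mu^{n-1/16})$ singular values below $c\mu^{15/8}$. Let $\Gamma$ project onto the corresponding singular vectors in $E_\mu$. Then $c\mu^{15/8}\|(1-\Gamma)m\|\leq\|Pm\|$ for all $m\in E_\mu$, which gives \eqref{coercive}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} Z.~An and M.T.~Anderson, Well-posed geometric boundary data in general relativity, I: Dirichlet boundary data, arXiv:2505.07128.

\bibitem{Arnold} V.I.~Arnold, The Sturm theorems and symplectic geometry, \emph{Funct. Anal. Appl.} {\bf 19} (1985), 251--259.

\bibitem{BShW} R.F.~Baierlein, D.H.~Sharp, and J.A.~Wheeler, Three-dimensional geometry as carrier of information about time, \emph{Phys. Rev.} {\bf 126} (1962), 1864--1865.

\bibitem{Banks} T.~Banks, TCP, quantum gravity, the cosmological constant and all that, \emph{Nuclear Phys. B} {\bf 249} (1985), 332--360.

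\bibitem{BF} R.~Bartnik and G.~Fodor, On the restricted validity of the thin sandwich conjecture, \emph{Phys. Rev. D} {\bf 48} (1993), 3596--3599; arXiv:gr-qc/9304004.

\bibitem{BI} R.~Bartnik and J.~Isenberg, The constraint equations, arXiv:gr-qc/0405092.

\bibitem{BFW} C.~Blohmann, M.C.B.~Fernandes, and A.~Weinstein, Groupoid symmetry and constraints in general relativity, \emph{Commun. Contemp. Math.} {\bf 15} (2013), 1250061; arXiv:1003.2857.

\bibitem{BSchW} C.~Blohmann, M.~Schiavina, and A.~Weinstein, A Lie--Rinehart algebra in general relativity, arXiv:2201.02883.

\bibitem{BW} C.~Blohmann and A.~Weinstein, Hamiltonian Lie algebroids, arXiv:1811.11109.

\bibitem{BD} D.G.~Bourgin and R.~Duffin, The Dirichlet problem for the vibrating string equation, \emph{Bull. Amer. Math. Soc.} {\bf 45} (1939), 851--858.

\bibitem{DT} C.~De Lellis and P.M.~Topping, Almost-Schur lemma, \emph{Calc. Var. Partial Differential Equations} {\bf 43} (2012), 347--354.

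\bibitem{DeWitt} B.S.~DeWitt, Quantum theory of gravity. I. The canonical theory, \emph{Phys. Rev.} {\bf 160} (1967), 1113--1148.

\bibitem{FM} A.E.~Fischer and J.E.~Marsden, Topics in the dynamics of general relativity, in \emph{Isolated Gravitating Systems in General Relativity} (J.~Ehlers, ed.), North-Holland, 1979, 322--395.

\bibitem{FH} J.L.~Friedman and A.~Higuchi, Symmetry and internal time on the superspace of asymptotically flat geometries, \emph{Phys. Rev. D} {\bf 41} (1990), 2479--2486.

\bibitem{Gerlach} U.H.~Gerlach, Derivation of the ten Einstein field equations from the semiclassical approximation to quantum geometrodynamics, \emph{Phys. Rev.} {\bf 177} (1969), 1929--1941.

\bibitem{Giulini} D.~Giulini, What is the geometry of superspace?, arXiv:gr-qc/9311017.

\bibitem{GL} M.~Gromov and H.B.~Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, \emph{Publ. Math. IH\'ES} {\bf 58} (1983), 83--196.

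\bibitem{HH} J.J.~Halliwell and S.W.~Hawking, Origin of structure in the Universe, \emph{Phys. Rev. D} {\bf 31} (1985), 1777--1791.

\bibitem{Ham} R.S.~Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc.} {\bf 7} (1982), 65--222.

\bibitem{KS} C.~Kiefer and T.P.~Singh, Quantum gravitational corrections to the functional Schr\"odinger equation, \emph{Phys. Rev. D} {\bf 44} (1991), 1067--1076.

\bibitem{KL} M.G.~Kre\u{\i}n and H.~Langer, \"Uber einige Fortsetzungsprobleme, die eng mit der Theorie hermitescher Operatoren im Raume $\Pi_\kappa$ zusammenh\"angen. I, \emph{Math. Nachr.} {\bf 77} (1977), 187--236.

\bibitem{KM} A.~Kriegl and P.W.~Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem{MTW} C.W.~Misner, K.S.~Thorne, and J.A.~Wheeler, \emph{Gravitation}, Freeman, 1973.

\bibitem{OR} N.~\'O Murchadha and K.~Roszkowski, Embedding spherical spacelike slices in a Schwarzschild solution, arXiv:gr-qc/0307050.

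\bibitem{PSS} J.~Parry, D.S.~Salopek, and J.M.~Stewart, Solving the Hamilton--Jacobi equation for general relativity, \emph{Phys. Rev. D} {\bf 49} (1994), 2872--2881.

\bibitem{Peres} A.~Peres, On Cauchy's problem in general relativity. II, \emph{Nuovo Cimento} {\bf 26} (1962), 53--62.

\end{thebibliography}

\end{document}
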